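\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathbb D}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\axiom}{\raisebox{.5mm}{$\bigtriangledown$}}
\newcommand{\EM}{\textsc{empty}}
\newcommand{\NE}{\textsc{nonempty}}
\newcommand{\zfc}{\mathsf{ZFC}}

\begin{document}

\title{A weakly $\alpha$-favourable measure that is not $\alpha$-favourable}
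\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability measure is weakly $\alpha$-favourable if \NE\ has a winning strategy in the Banach--Mazur game played with sets of positive measure. It is $\alpha$-favourable if she has a winning strategy that depends only on her opponent's last move. We show in $\zfc$ that these two classes of measures, studied by Fremlin, are different. The measure algebra of our example is that of Lebesgue measure.

We also show that the two properties are equivalent whenever the sets of positive measure satisfy the principle \axiom\ of Brian, Dow, Milovich and Yengulalp. Together, these results imply that the restriction of an $\alpha$-favourable measure to a $\sigma$-subalgebra need not be $\alpha$-favourable.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\Sigma,\mu)$ be a probability space, and let $\Sigma^+$ be the family of sets of positive measure. In the Banach--Mazur game for $\mu$, two players, \EM\ and \NE, alternately choose the terms of a sequence
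$$E_0 \supseteq F_0 \supseteq E_1 \supseteq F_1 \supseteq \cdots$$
in $\Sigma^+$. The first move belongs to \EM, and \NE\ wins if $\bigcap_n E_n \neq \emptyset$. A \emph{tactic} for \NE\ is a strategy of the form $F_n = \tau(E_n)$. The measure $\mu$ is \emph{weakly $\alpha$-favourable} if \NE\ has a winning strategy, and \emph{$\alpha$-favourable} if she has a winning tactic.

Fremlin \cite{Fremlin} placed these classes between two classical ones:
$$\text{countably compact} \Rightarrow \alpha\text{-favourable} \Rightarrow \text{weakly } \alpha\text{-favourable} \Rightarrow \text{perfect}.$$
He showed that a weakly $\alpha$-favourable measure need not be countably compact, although it must be if $\Sigma$ is generated by $\aleph_1$ sets. Borodulin-Nadzieja and Plebanek \cite{BP} continued this study for measures on $\sigma$-algebras of Borel sets. To our knowledge, the question of whether the middle implication can be reversed has remained open since \cite{Fremlin}, with no counterexample known even under additional axioms. We answer it.

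\begin{maintheorem}
There is a weakly $\alpha$-favourable probability measure that is not $\alpha$-favourable. Its measure algebra is isomorphic to that of Lebesgue measure on $[0,1]$.
\end{maintheorem}

For the topological game, strategies and tactics were separated by Debs \cite{Debs}. The measure game is kinder to \NE, because she can meet countably many requirements in a single move at an arbitrarily small cost in measure. So she has no need to remember the past exactly. It is enough for her to narrow it down to countably many possibilities.

This is what connects the problem with the following principle from \cite{BDMY}, which we state for ccc posets only.
\begin{itemize}
\item[\axiom:] Each separative ccc poset has a dense subset $\DD$ such that no condition lies below uncountably many members of $\DD$.
\end{itemize}
Brian, Dow and Shelah \cite{BDS} proved that \axiom\ is consistent with $\neg\mathsf{CH}$. They also proved, from a huge cardinal, that it can fail under $\mathsf{GCH}$ for the measure algebra of weight $\aleph_\w$. Our starting point is their proof of the second result \cite[Section 4]{BDS}. There each member of a dense set is described by a small support and a code. Chang's conjecture gathers many of the supports into one small set, the pigeonhole principle deals with the codes, and the outcome is a single condition below uncountably many members of the dense set.

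We apply this idea to the replies of a tactic. \EM\ plays a set lying below the replies to continuum many different partial plays, so that the tactic cannot tell which of them took place. Two further ingredients are needed. The supports are gathered by a colouring theorem of Shelah, which takes the place of Chang's conjecture and keeps the proof within $\zfc$. This is possible because $\Sigma^+$ is not separative, and the supports can be stored in null sets. Then a rank argument shows that some one play can be kept hidden for infinitely many rounds.

In Section~\ref{sec:positive} we prove that every counterexample must violate \axiom\ for the poset $\Sigma^+$. The measure is constructed in Section~\ref{sec:measure}, and in Section~\ref{sec:main} we show that it admits no winning tactic. It follows that $\alpha$-favourability is not inherited by $\sigma$-subalgebras. This contrasts with Pachl's theorem \cite{Pachl} that countable compactness is so inherited.

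\section{\axiom\ turns strategies into tactics}\label{sec:positive}

Write $\axiom(\mu)$ for the following statement: there is a family $\DD \sub \Sigma^+$ such that every member of $\Sigma^+$ contains a member of $\DD$, and is contained in only countably many members of $\DD$. These are true inclusions, not inclusions modulo null sets.

The next theorem is a counterpart of a theorem of Galvin on the topological game; see \cite[Section 2]{BDMY}. Galvin's coding gives a strategy that uses the opponent's last two moves. For measures, one move suffices.

\begin{theorem}\label{thm:positive}
If $\mu$ is weakly $\alpha$-favourable and $\axiom(\mu)$ holds, then $\mu$ is $\alpha$-favourable.
\end{theorem}

\begin{proof}
Fix a winning strategy $\sigma$ and a witness $\DD$ to $\axiom(\mu)$. A \emph{position} is a finite partial play that follows $\sigma$ and ends with a move of \NE. Let $F(t)$ be the last move of the position $t$. We allow the empty position, with $F(\emptyset) = X$.

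For each decreasing sequence $s = \langle D_0,\dots,D_n \rangle$ in $\DD$ we define a set $\A_s$ of positions, starting from $\A_\emptyset = \{\emptyset\}$. Consider the positions $t^\frown \langle E,F \rangle$ with $t \in \A_{s \restriction n}$ and $E \sub F(t) \cap D_n$. Let $\A_s$ be a maximal set of such positions whose last moves are pairwise disjoint. Then $\A_s$ is countable.

By induction on $n$, the sets $F(t)$ with $t \in \A_s$ cover almost all of $D_n$. Indeed, otherwise the uncovered part of $D_n$ would meet $F(t)$ in a set $E$ of positive measure for some $t \in \A_{s \restriction n}$. We could then enlarge $\A_s$ using $E$ and the reply of $\sigma$.

Given $E \in \Sigma^+$, choose $D(E) \in \DD$ with $D(E) \sub E$. Only countably many finite decreasing sequences in $\DD$ end with $D(E)$. List them as $s_0,s_1,\dots$, and choose finite sets $\mathcal F_j \sub \A_{s_j}$ with
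$$\textstyle \mu\big(D(E) \setminus \bigcup_{t \in \mathcal F_j}F(t)\big) < 2^{-j-2}\mu(D(E)).$$
Then $\tau(E) = D(E) \cap \bigcap_j \bigcup_{t \in \mathcal F_j} F(t)$ has positive measure.

Suppose $E_0,E_1,\dots$ are the moves of \EM\ in a play against $\tau$. The sets $D_n = D(E_n)$ are decreasing. Let $T_n$ be the set of those $t \in \A_{\langle D_0,\dots,D_n \rangle}$ for which $F(t)$ meets every $E_m$. The set $E_{n+1}$ is covered by finitely many of the disjoint sets $F(t)$ with $t \in \A_{\langle D_0,\dots,D_n \rangle}$, and the $E_m$ are decreasing and nonempty. Hence $T_n$ is finite and nonempty.

Every member of $T_{n+1}$ extends a member of $T_n$. By K\"onig's lemma, there is a play following $\sigma$ whose moves in round $n$ are subsets of $D_n$, and so of $E_n$. As $\sigma$ is winning, $\bigcap_n E_n \neq \emptyset$.
\end{proof}

One can always arrange $\axiom(\mu)$ by enlarging the space. For measures on $\sigma$-algebras of Borel subsets of a Polish space, the following corollary is known in a stronger form \cite{BP}.

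\begin{corollary}\label{cor:lift}
If $(X,\Sigma,\mu)$ is weakly $\alpha$-favourable, then there are a nonempty set $Y$ and an $\alpha$-favourable probability measure $\hat\mu$ on $X \times Y$ such that $\hat\mu(E \times Y) = \mu(E)$ for all $E \in \Sigma$.
\end{corollary}

\begin{proof}
Fix an infinite set $\Gamma$ with $|\Gamma|^{\aleph_0} = |\Gamma| \geq |\Sigma|$, and let $Y = [\Gamma]^{\leq\w}$. For $A \in Y$ put $Y_A = \set{A' \in Y}{A \sub A'}$. Declare $\hat E \sub X \times Y$ to be measurable if
$$\hat E \cap (X \times Y_A) = E \times Y_A \quad \text{for some } E \in \Sigma \text{ and } A \in Y,$$
and in that case let $\hat\mu(\hat E) = \mu(E)$. We have $\bigcap_n Y_{A_n} = Y_{\bigcup_n A_n} \neq \emptyset$. It follows that $E$ is determined by $\hat E$, that the map $\hat E \mapsto E$ preserves inclusion, and that $\hat\mu$ is a probability measure.

When \EM\ plays $\hat E_n$, with witnesses $E_n$ and $A_n$, let \NE\ answer $F_n \times Y_{A_n}$, where $F_n$ is her winning reply to $E_0,\dots,E_n$ in the game for $\mu$. This strategy is winning.

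Finally, fix an injection $\gamma \colon \Sigma^+ \times Y \to \Gamma$, and let $\DD$ consist of the sets $E \times Y_{A \cup \{\gamma(E,A)\}}$. Every set of positive measure contains one of these. If a nonempty set $E_0 \times Y_{A_0}$ is contained in $E \times Y_{A \cup \{\gamma(E,A)\}}$, then $\gamma(E,A) \in A_0$, and this happens for only countably many pairs $(E,A)$. So $\axiom(\hat\mu)$ holds, and Theorem~\ref{thm:positive} applies.
\end{proof}

Theorem~\ref{thm:positive} also limits how small a $\zfc$ counterexample can be. Let $\mathcal N$ denote the Lebesgue null ideal.

\begin{corollary}\label{cor:cohen}
Assume \axiom\ and $\mathrm{cof}(\mathcal N) = \cc$. Then every atomless weakly $\alpha$-favourable probability measure with $|\Sigma| \leq \cc$ is $\alpha$-favourable.
\end{corollary}

\begin{proof}
Let $\mathbb E$ witness \axiom\ for the nonzero elements of the measure algebra of $\mu$. The least size of a dense subset of the Lebesgue measure algebra is $\mathrm{cof}(\mathcal N)$ \cite{CKP}. That algebra embeds completely into every atomless measure algebra, so there are at least $\cc$ members of $\mathbb E$ below each nonzero element. By recursion, choose distinct $d_E \in \mathbb E$ with $d_E \leq [E]$ for $E \in \Sigma^+$, and let $D_E \sub E$ represent $d_E$. The sets $D_E$ witness $\axiom(\mu)$.
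\end{proof}

By \cite[Section 2]{BDS}, \axiom\ holds after adding Cohen reals to a model of $\mathsf{GCH}+\square$. So the hypotheses of Corollary~\ref{cor:cohen} are consistent with $\neg\mathsf{CH}$.

\section{A weakly $\alpha$-favourable measure}\label{sec:measure}

From now on, let
$$\kappa = (2^{\cc})^{++} \qquad \text{and} \qquad \theta = \kappa^+.$$
By Hausdorff's formula, $\kappa^{\cc} = \kappa$. We use the following theorem of Shelah \cite{Shelah572}, usually written $\mathrm{Pr}_1(\lambda^{++},\lambda^{++},\lambda^{++},\lambda)$.

\begin{theorem}[Shelah]\label{thm:shelah}
Let $\lambda$ be an infinite regular cardinal. There is a function $d \colon [\lambda^{++}]^2 \to \lambda^{++}$ with the following property. Given $\lambda^{++}$ pairwise disjoint subsets of $\lambda^{++}$, all of the same order type $<\!\lambda$, and given $\gamma < \lambda^{++}$, there are two of these sets, $a$ and $b$, with $d(\xi,\eta) = \gamma$ for all $\xi \in a$ and $\eta \in b$.
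\end{theorem}

We need a version in which a whole pattern of colours is prescribed, and in which there are continuum many sets. It follows by two standard arguments. The first is Shelah's way of passing from $\mathrm{Pr}_1$ to $\mathrm{Pr}_0$ \cite[Chapter III]{ShelahCA}, and the second proves a partition relation of Erd\H{o}s and Rado \cite{ER}.

\begin{lemma}\label{lem:colouring}
There is a function $c \colon [\theta]^2 \to \w$ with the following property. Suppose that $0 < |I| \leq \cc$ and $p \colon I \times I \to \w$. Suppose that $e_\alpha \colon I \to \theta$, for $\alpha < \theta$, are injections such that $\ran(e_\alpha)$ lies entirely below $\ran(e_\beta)$ whenever $\alpha < \beta$. Then there is $Z \sub \theta$ with $|Z| = \cc$ such that
\begin{equation}\tag{$*$}
c(e_\alpha(i),e_\beta(j)) = p(i,j) \quad \text{for all } i,j \in I
\end{equation}
whenever $\alpha < \beta$ are in $Z$.
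\end{lemma}

\begin{proof}
Let $d$ be given by Theorem~\ref{thm:shelah} for $\lambda = (2^\cc)^+$. Fix distinct $r_\xi \in 2^\kappa$ for $\xi < \theta$. Consider the pairs $(u,h)$, where $u \in [\kappa]^{\leq \cc}$ and $h$ is a partial function from $2^u \times 2^u$ to $\w$ with $|h| \leq \cc$. There are $\kappa$ such pairs; list them as $(u_\gamma,h_\gamma)$ for $\gamma < \kappa$. For $\xi < \eta$ and $\gamma = d(\xi,\eta)$, let
$$c(\xi,\eta) = h_\gamma(r_\xi \rest u_\gamma,\, r_\eta \rest u_\gamma)$$
if the right side is defined, and let $c(\xi,\eta) = 0$ otherwise.

Given $I$, $p$ and the $e_\alpha$, say that $\alpha < \beta$ are \emph{adjacent} if $(*)$ holds. We first show that every $A \in [\theta]^\theta$ contains an adjacent pair. For each $\alpha \in A$, there is $u \in [\kappa]^{\leq\cc}$ such that the functions $s_i = r_{e_\alpha(i)} \rest u$, for $i \in I$, are distinct. Since $\kappa^\cc < \theta$, we may shrink $A$ so that $u$, the map $i \mapsto s_i$, and the order type of $\ran(e_\alpha)$ are the same for all $\alpha \in A$. Let $h(s_i,s_j) = p(i,j)$, and let $\gamma$ be the index of $(u,h)$. Theorem~\ref{thm:shelah} gives $\alpha < \beta$ in $A$ such that $d$ has constant value $\gamma$ between $\ran(e_\alpha)$ and $\ran(e_\beta)$. These $\alpha$ and $\beta$ are adjacent.

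Now suppose there is no set of $\cc$ pairwise adjacent ordinals. For each $\delta < \theta$ of cofinality $\cc^+$, let $Z_\delta \sub \delta$ be maximal such that the members of $Z_\delta \cup \{\delta\}$ are pairwise adjacent. Then $|Z_\delta| < \cc$, so $Z_\delta$ is bounded in $\delta$. By Fodor's lemma and $\kappa^\cc = \kappa$, the set $Z_\delta$ is the same for stationarily many $\delta$. Two of these, say $\delta < \delta'$, are adjacent. Then $\delta$ could be added to $Z_{\delta'}$, a contradiction.
\end{proof}

Fix such a function $c$. We regard it as symmetric, and put $c(\xi,\xi) = 0$. For $V \sub \theta \times 2^\w$ and $b \sub \theta$, let $V[b] = \set{y}{(\xi,y) \in V \text{ for some } \xi \in b}$.

\begin{definition}
Let $k < \w$.
\begin{enumerate}
\item A set $b \sub \theta$ is \emph{$k$-small} if $|b| \leq \cc$ and $c(\xi,\eta) \leq k$ for all $\xi,\eta \in b$. It is \emph{small} if it is $k$-small for some $k$.
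\item A set $V \sub \theta \times 2^\w$ is \emph{$k$-thin} if $|V| \leq \cc$ and $V[b]$ is countable for every $k$-small $b$.
\item A \emph{constraint} is a sequence $N = \langle M(N),V_0(N),V_1(N),\dots \rangle$ in which $M(N)$ is a countable union of small sets and each $V_k(N)$ is $k$-thin.
\end{enumerate}
\end{definition}

Unions and inclusions of constraints are taken coordinatewise. A countable union of constraints is a constraint. The \emph{support} of $N$ is
$$\textstyle \supp(N) = M(N) \cup \bigcup_k \mathrm{dom}\, V_k(N),$$
a set of size $\leq\!\cc$. For $A \sub \theta$, let $N \rest A$ be the constraint with coordinates $M(N) \cap A$ and $V_k(N) \cap (A \times 2^\w)$.

Our measure will be defined on the set
$$X = 2^\w \times (\w+1)^\theta.$$
For $B \sub 2^\w$ and a constraint $N$, let $[B,N]$ be the set of all $(y,f) \in X$ such that
\begin{itemize}
\item[$\circ$] $y \in B$,
\item[$\circ$] $f(\xi) \neq \w$ whenever $\xi \in M(N)$, and
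\item[$\circ$] $f(\xi) \neq k$ whenever $(\xi,y) \in V_k(N)$.
\end{itemize}
Note that $\bigcap_n [B_n,N_n] = [\bigcap_n B_n,\bigcup_n N_n]$. Also, $[\{y\},N]$ is empty if and only if $y$ belongs to the set
$$\Delta(N) = \set{y}{\text{some } \xi \in M(N) \text{ has } (\xi,y) \in V_k(N) \text{ for every } k}.$$

\begin{lemma}\label{lem:countable}
To each pair of constraints $N,N'$ one can assign a countable set $T(N,N') \sub 2^\w$ so that
$$\textstyle \Delta(\bigcup_n N_n) \sub \bigcup_{i,j} T(N_i,N_j)$$
for every sequence $\langle N_n \colon n < \w \rangle$ of constraints. In particular, $\Delta(N)$ is always countable.
\end{lemma}

\begin{proof}
For each $N$, fix a representation $M(N) = \bigcup_\ell b_\ell$ with $b_\ell$ being $k_\ell$-small. Let $T(N,N') = \bigcup_\ell V_{k_\ell}(N')[b_\ell]$, which is countable.

Suppose $\xi$ witnesses that $y \in \Delta(\bigcup_n N_n)$. Then $\xi \in M(N_i)$ for some $i$, so $\xi$ lies in one of the sets $b_\ell$ fixed for $N_i$. Also $(\xi,y) \in V_{k_\ell}(N_j)$ for some $j$. Hence $y \in T(N_i,N_j)$.
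\end{proof}

Let $m$ be the usual measure on $2^\w$. Let $\Sigma$ consist of all $E \sub X$ for which there are a Borel set $B \sub 2^\w$ and a constraint $N$ with
$$E \cap [2^\w,N] = [B,N],$$
and define $\mu(E) = m(B)$ in this case.

\begin{lemma}\label{lem:measure}
$(X,\Sigma,\mu)$ is a probability space whose measure algebra is isomorphic to that of $m$. Moreover, if $E \in \Sigma^+$ and $E \sub [K,N]$ with $K$ Borel, then there are a compact $K' \sub K$ with $m(K') > 0$ and a constraint $N' \supseteq N$ such that $[K',N'] \sub E$.
\end{lemma}

\begin{proof}
If $(B,N)$ witnesses that $E \in \Sigma$, then so does $(B,N')$ for every $N' \supseteq N$. Hence countably many members of $\Sigma$ always have witnesses with a common constraint $N$. It follows that $\Sigma$ is a $\sigma$-algebra.

If $[B,N] = [B',N]$, then $B \triangle B' \sub \Delta(N)$. If $[B,N]$ and $[B',N]$ are disjoint, then $B \cap B' \sub \Delta(N)$. Since $\Delta(N)$ is countable, $\mu$ is well defined and countably additive. The map $B \mapsto B \times (\w+1)^\theta$ induces an isomorphism of the measure algebras.

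For the last assertion, take a witness $(B,N')$ for $E$ with $N' \supseteq N$. Then $B \setminus K \sub \Delta(N')$, so $m(B \cap K) > 0$. Let $K'$ be a compact subset of $B \cap K$ of positive measure.
\end{proof}

\begin{theorem}\label{thm:strategy}
The measure $\mu$ is weakly $\alpha$-favourable.
\end{theorem}

\begin{proof}
\NE\ answers $E_n$ with a set $[K_n,N_n] \sub E_n$, where $K_n$ is compact, $m(K_n) > 0$, $K_n \sub K_{n-1}$ if $n > 0$, and $K_n$ is disjoint from $T(N_i,N_j)$ for all $i,j \leq n$. She finds it by applying Lemma~\ref{lem:measure} and then shrinking the compact set to miss a countable set.

By compactness there is some $y \in \bigcap_n K_n$. By Lemma~\ref{lem:countable}, $y \notin \Delta(\bigcup_n N_n)$. So $[\{y\},\bigcup_n N_n]$ is a nonempty subset of $\bigcap_n E_n$.
\end{proof}

\section{Weakly $\alpha$-favourable does not imply $\alpha$-favourable}\label{sec:main}

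The strategy just described relies on memory. When an ordinal $\xi$ first enters some $M(N_i)$, it does so inside a $k$-small set, and from then on \NE\ makes sure that the value $f(\xi) = k$ remains available. Against a tactic, \EM\ will forbid the values $0,1,2,\dots$ one after another, above a single real $y$. To forbid the value $k$ he hides $(\xi,y)$ among continuum many similar pairs, whose ordinals form a set that is $(k+1)$-small but not $k$-small.

\begin{theorem}\label{thm:notactic}
The measure $\mu$ is not $\alpha$-favourable.
\end{theorem}

\begin{proof}
Let $\tau$ be a tactic for \NE. By a \emph{condition} we mean a pair $(K,N)$, where $K \sub 2^\w$ is compact, $m(K) > 0$, and $N$ is a constraint. Using Lemma~\ref{lem:measure}, fix for every condition $(K,N)$ a condition $(K,N)^* = (K',N')$ such that
$$K' \sub K, \quad \mathrm{diam}(K') \leq \tfrac12 \mathrm{diam}(K), \quad N' \supseteq N, \quad [K',N'] \sub \tau([K,N]).$$

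An \emph{attack of length $n$} is a sequence
$$H = \langle \xi,\, y,\, (K_0,N_0),\dots,(K_n,N_n) \rangle,$$
where $\xi < \theta$ has cofinality $\cc^+$, $y \in 2^\w$, and the $(K_i,N_i)$ are conditions with the following properties. Writing $(K_i,N_i)^* = (K'_i,N'_i)$,
\begin{itemize}
\item[$\circ$] $\xi \in M(N_0)$ and $y \in K'_n$, and
\item[$\circ$] $K_{i+1} \sub K'_i$, $N_{i+1} \supseteq N'_i$ and $(\xi,y) \in V_i(N_{i+1})$ for all $i < n$.
\end{itemize}
We call $\xi$ the \emph{ordinal} of $H$, $y$ its \emph{target}, and $(K'_n,N'_n)$ its \emph{outcome}. A \emph{successor} of $H$ is an attack obtained by appending one more condition to $H$.

\begin{claim}\label{cl:win}
If there is an infinite sequence of attacks, each a successor of the one before, then $\tau$ is not a winning tactic.
\end{claim}

\begin{proof}[Proof of claim]
Such a sequence determines $\xi$, $y$, and conditions $(K_i,N_i)$ for all $i < \w$. We have $[K_{i+1},N_{i+1}] \sub \tau([K_i,N_i])$, so the sets $[K_i,N_i]$ are the moves of \EM\ in a play against $\tau$. The diameters of the $K_i$ tend to $0$, so $\bigcap_i K_i = \{y\}$. The ordinal $\xi$ witnesses that $y \in \Delta(\bigcup_i N_i)$. Therefore $\bigcap_i [K_i,N_i] = \emptyset$.
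\end{proof}

The rest of the proof produces such a sequence. Let $H$ be an attack with ordinal $\xi$ and outcome $(K,N)$. Its \emph{lower part} is $N \rest \xi$, its \emph{upper support} is $U = \supp(N) \setminus \xi$, and its \emph{upper part} is $N \rest U$. Note that $\xi = \min U$.

Call two attacks \emph{equivalent} if
\begin{itemize}
\item[$\circ$] they have the same length, the same target, the same lower part, and the same compact set in their outcomes, and
\item[$\circ$] there is an order isomorphism between their upper supports that preserves $c$ and carries one upper part onto the other (leaving the real coordinates unchanged).
\end{itemize}
The equivalence classes are called \emph{profiles}. Up to isomorphism, there are at most $2^\cc$ possibilities for the upper support together with its colouring and the upper part. Since $\kappa^\cc = \kappa$, for each $\eta < \theta$ there are at most $\kappa$ profiles whose lower part has support contained in $\eta$.

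\begin{claim}\label{cl:normal}
Suppose a nonstationary set $A_\pi \sub \theta$ is given for each profile $\pi$. Then there is a club $C \sub \theta$ such that if an attack has ordinal $\xi \in C$ and profile $\pi$, then $\xi \notin A_\pi$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise, for stationarily many $\xi$ there is an attack with ordinal $\xi$ whose profile $\pi_\xi$ satisfies $\xi \in A_{\pi_\xi}$. The support of its lower part is bounded in $\xi$, because $\mathrm{cf}(\xi) = \cc^+$. By Fodor's lemma, one bound $\eta$ works for stationarily many $\xi$. This leaves at most $\kappa$ possibilities for $\pi_\xi$, so $\pi_\xi$ has a constant value $\pi$ on a stationary set. That set is contained in $A_\pi$, a contradiction.
\end{proof}

Call a profile \emph{rich} if the ordinals of its members form a stationary subset of $\theta$. By Claim~\ref{cl:normal}, we may fix a club $C$ such that every attack with ordinal in $C$ has a rich profile.

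Next we rank the profiles, in the spirit of the Galvin--Hajnal norm \cite{GH}. By recursion on the ordinal $\alpha$, let $\mathcal P_\alpha$ be the set of profiles $\pi$ such that, for stationarily many $\xi$,
\begin{quote}
there is $H \in \pi$ with ordinal $\xi$ such that the profile of every successor of $H$ belongs to $\bigcup_{\beta < \alpha}\mathcal P_\beta$.
\end{quote}
(This includes the case in which $H$ has no successors.) Say that $\pi$ is \emph{ranked} if it belongs to some $\mathcal P_\alpha$, and let $\rk(\pi)$ be the least such $\alpha$.

\begin{claim}\label{cl:unranked}
If some rich profile is not ranked, then $\tau$ is not a winning tactic.
\end{claim}

\begin{proof}[Proof of claim]
For an unranked profile $\pi$, let $A_\pi$ be the set of ordinals of those $H \in \pi$ all of whose successors have ranked profiles. The set $A_\pi$ is nonstationary, since otherwise $\pi \in \mathcal P_\alpha$ for any $\alpha$ above all the ranks. For ranked $\pi$, let $A_\pi = \emptyset$.

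Claim~\ref{cl:normal} gives a club $C'$ such that every attack with ordinal in $C'$ and unranked profile has a successor with unranked profile. A rich unranked profile contains an attack with ordinal in $C'$. Passing to a successor does not change the ordinal, so we may do so infinitely often. Now apply Claim~\ref{cl:win}.
\end{proof}

It remains to find a rich profile that is not ranked. Suppose, towards a contradiction, that every rich profile is ranked. Then for each attack $H$ with ordinal in $C$, we may write $\rk(H)$ for the rank of its profile.

A \emph{system of length $n$ on $K$} is a family $\langle H_y \colon y \in K \rangle$ of attacks of length $n$, all with the same outcome $(K,N)$, such that $H_y$ has target $y$ and has its ordinal in $C$. Systems of length $0$ exist. To see this, take any $\xi \in C$ of cofinality $\cc^+$, let $N_0 = \langle \{\xi\},\emptyset,\emptyset,\dots \rangle$, and let $(K,N) = (2^\w,N_0)^*$. Then put $H_y = \langle \xi,y,(2^\w,N_0) \rangle$ for $y \in K$.

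In the next claim, a single move of \EM\ is placed below the replies of $\tau$ to continuum many attacks.

\begin{claim}\label{cl:step}
Let $\langle H_y \colon y \in K \rangle$ be a system of length $n$. There is a system $\langle H^+_y \colon y \in K^+ \rangle$ of length $n+1$ such that $K^+ \sub K$ and $\rk(H_y^+) < \rk(H_y)$ for all $y \in K^+$.
\end{claim}

\begin{proof}[Proof of claim]
Let $(K,N)$ be the common outcome. Let $\xi_y$ be the ordinal of $H_y$, and let $U_y = \supp(N) \setminus \xi_y$ be its upper support.

By the definition of rank, for each $y \in K$ there is a stationary set $S_y \sub C$ with the following property. For every $\xi \in S_y$, there is an attack $H(y,\xi)$ with ordinal $\xi$, equivalent to $H_y$, all of whose successors have rank $<\!\rk(H_y)$.

Each $S_y$ is unbounded, and the upper support of $H(y,\xi)$ is a bounded subset of $\theta \setminus \xi$. So by recursion on $\alpha < \theta$, and along a well ordering of $K$ for each fixed $\alpha$, we can choose $\xi_{\alpha,y} \in S_y$ so that the upper support of $H(y,\xi_{\alpha,y})$ lies above all the upper supports chosen earlier. Let
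$$I = \set{(y,a)}{y \in K \text{ and } a \in U_y},$$
and note that $|I| = \cc$. Define $e_\alpha \colon I \to \theta$ by letting $a \mapsto e_\alpha(y,a)$ be the order isomorphism from $U_y$ onto the upper support of $H(y,\xi_{\alpha,y})$. The $e_\alpha$ are injections, and their ranges are arranged as in Lemma~\ref{lem:colouring}. Apply that lemma to the symmetric pattern
$$p\big((y,a),(z,a')\big) = \max\{n+1,\, c(a,a')\}.$$
This gives a set $Z \sub \theta$ of size $\cc$. Fix an injection $y \mapsto \alpha(y)$ from $K$ into $Z$, and put
$$e(y,a) = e_{\alpha(y)}(y,a), \qquad \eta_y = \xi_{\alpha(y),y} = e(y,\xi_y), \qquad H'_y = H(y,\eta_y).$$

The map $e$ is injective. Let $R$ be its range, and define $\varphi \colon R \to \supp(N)$ by $\varphi(e(y,a)) = a$. If $y \neq z$, then
\begin{equation}\label{eq:cross}
c(e(y,a),e(z,a')) = \max\{n+1,\,c(a,a')\}.
\end{equation}
On the other hand, $c(e(y,a),e(y,a')) = c(a,a')$, because $H'_y$ is equivalent to $H_y$. Thus for all $s,t \in R$,
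\begin{equation}\label{eq:sandwich}
c(\varphi(s),\varphi(t)) \ \leq \ c(s,t) \ \leq \ \max\{n+1,\,c(\varphi(s),\varphi(t))\}.
\end{equation}

Let $P$ be the union of the upper parts of the attacks $H'_y$, for $y \in K$. Since $H'_y$ is equivalent to $H_y$,
$$M(P) = \varphi^{-1}[M(N)] \quad \text{and} \quad V_k(P) = \set{(s,x) \in R \times 2^\w}{(\varphi(s),x) \in V_k(N)}.$$
We check that $P$ is a constraint. All of its coordinates have size $\leq\!\cc$. By the second inequality in \eqref{eq:sandwich}, the preimage under $\varphi$ of a small set is small. So $M(P)$ is a countable union of small sets. If $b$ is $k$-small, then $\varphi[b \cap R]$ is $k$-small by the first inequality in \eqref{eq:sandwich}. Hence
$$V_k(P)[b] = V_k(N)\big[\varphi[b \cap R]\big]$$
is countable, and $V_k(P)$ is $k$-thin.

Now let $W = \set{(\eta_y,y)}{y \in K}$. By \eqref{eq:cross}, $c(\eta_y,\eta_z) > n$ whenever $y \neq z$. So an $n$-small set contains $\eta_y$ for at most one $y$, and $W$ is $n$-thin. We therefore obtain a constraint $Q$ by taking $N \cup P$ and adding $W$ to its coordinate $V_n$.

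Fix $y \in K$. The outcome of $H'_y$ has the form $(K,N_y)$. The lower part of $H'_y$ equals that of $H_y$, so it is contained in $N$, and the upper part of $H'_y$ is contained in $P$. Hence $N_y \sub Q$. Furthermore, $(\eta_y,y) \in V_n(Q)$.

Let $(K^+,N^+) = (K,Q)^*$. For each $y \in K^+$, the previous paragraph shows that appending $(K,Q)$ to $H'_y$ gives a successor $H^+_y$ of $H'_y$. It has ordinal $\eta_y \in C$, target $y$, and outcome $(K^+,N^+)$. By the choice of $H(y,\eta_y)$, we have $\rk(H^+_y) < \rk(H_y)$.
\end{proof}

Starting from a system of length $0$ and applying Claim~\ref{cl:step} repeatedly, we obtain systems $\langle H^n_y \colon y \in K^n \rangle$ for all $n < \w$, where $K^0 \supseteq K^1 \supseteq \cdots$ are nonempty compact sets. Choose $y \in \bigcap_n K^n$. Then
$$\rk(H^0_y) > \rk(H^1_y) > \rk(H^2_y) > \cdots,$$
which is impossible. So some rich profile is not ranked, and by Claim~\ref{cl:unranked}, $\tau$ is not a winning tactic.
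\end{proof}

The Main Theorem follows from Lemma~\ref{lem:measure} and Theorems~\ref{thm:strategy} and~\ref{thm:notactic}.

\begin{corollary}
There is an $\alpha$-favourable probability measure whose restriction to some $\sigma$-subalgebra is not $\alpha$-favourable.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:lift} to $\mu$, and restrict $\hat\mu$ to $\set{E \times Y}{E \in \Sigma}$. The game for this restriction is isomorphic to the game for $\mu$.
\end{proof}

The proof of Theorem~\ref{thm:notactic} depends on \NE\ seeing only one move. If she could also see the preceding move of \EM, she could tell which of the attacks $H'_y$ had taken place. This suggests a version of Telg\'arsky's problem for measures.

\begin{question}
Is there a weakly $\alpha$-favourable probability measure for which \emph{\NE} has no winning strategy depending only on the last two moves of \emph{\EM}?
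\end{question}

\end{document}
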